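\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\newcommand{\norm}[1]{\| #1 \|}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}

\title{Optimal Preconditioning of Shallow ReLU$^k$ Networks\\ in Arbitrary Dimension Based on a Stable Splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct an optimal preconditioner for the mass and stiffness matrices of shallow ReLU$^k$ networks with a fixed hidden layer in any dimension $d\ge2$. Optimal preconditioners for these matrices were previously known only in one dimension. Our construction splits the coefficient vector into a part which represents a band-limited function and a remainder which is nearly invisible on the domain. The first part is treated in a Fourier basis, the second one by diagonal scaling.

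We prove that the condition number is bounded independently of the number $n$ of neurons, and that setting up and applying the preconditioner takes $\mathcal O(n\log^{2d}n)$ operations. The result holds on every bounded Lipschitz domain, for quasi-uniform and for random neurons, if the matrix, which may be singular, is supplied with a ridge penalty that preserves the optimal order of convergence. On smooth uniformly convex domains, it holds without any penalty for suitably spaced neurons.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A shallow neural network whose hidden layer is fixed in advance is a linear combination of given ridge functions. Such linearized networks are used for regression and for partial differential equations in extreme learning machines \cite{HZS}, in random feature methods \cite{RR} and in the finite neuron method \cite{Xu20,MXX}. For the ReLU$^k$ activation, their approximation properties are well understood. With $n$ quasi-uniformly distributed neurons in $d$ dimensions, functions in $H^q$ are approximated in $H^m$ with the optimal order $n^{-(q-m)/d}$ for all $q$ up to $r=k+(d+1)/2$; see \cite{Petrushev,MSX,LMX1}.

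The resulting linear systems are dense and badly conditioned \cite{ZZZZ}. For networks on the sphere, the condition number of the $H^m$-Gram matrix grows like $n^{2(r-m)/d}$ \cite{LMX2}. The same growth was recently proved on Euclidean domains for neurons which are multiplied by an interior cutoff function \cite{LMX3}. Without a cutoff, the matrix can be singular. In the numerical study \cite{MXX}, ill-conditioning was found to be the main obstacle to increasing the number of neurons.

In one dimension, a ReLU network is a linear spline, and passing to the hat function basis leads to optimal preconditioners and fast solvers \cite{PXX,CDFH}. In higher dimensions, no comparable local basis is available. Schwarz preconditioners have been studied for a different architecture, in which the neurons are multiplied by local gates \cite{Gated}. For the standard network, Mao, Xu and Xu \cite{MXX} raise the problem of finding preconditioners and point out that optimal ones are known only for ReLU in one dimension. To our knowledge, this problem has remained open.

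In this paper, we solve it for every $d\ge2$, every $k\ge1$ and every order $0\le m\le k$ of the bilinear form. We give an explicit preconditioner for which the condition number is bounded independently of $n$ and whose cost is $\mathcal O(n\log^{2d}n)$. On a general Lipschitz domain, we precondition the Galerkin matrix plus a diagonal penalty. For quasi-uniform neurons and $m=0$, this penalty has the same size as the one used for least squares recovery in \cite{LMX3}, and it does not affect the order of convergence. If the neurons are separated, it is needed only for those neurons whose hyperplanes graze the boundary. On smooth uniformly convex domains, it can be omitted altogether for suitably spaced neurons.

The main difficulty is that many slowly varying coefficient vectors produce networks which almost vanish on the domain. Therefore the Gram matrix is not equivalent to a Sobolev norm of negative order in the parameters, as it is on the sphere. We never parametrize this near-kernel. Instead, we construct a map $U$ from coefficients to band-limited functions and a map $E$ in the opposite direction, and we show that the splitting $a=EUa+(I-EU)a$ is stable.

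Several ingredients are known in other settings. The framework is the fictitious or auxiliary space method \cite{Nep,Xu96}, and the complement $I-EU$ of an approximate inverse also appears in the AZ algorithm \cite{AZ}. Representing functions by ridge functions through the Radon transform is classical \cite{Natterer,Candes,MSX}, and local moment matching was used for network approximation in \cite{Matousek,LMX1}. An interior almost orthogonality estimate for neurons, related to our Lemma~\ref{lem:packets}, is proved in \cite{LMX3}. Our extension operator is of Whitney--Jones type \cite{Jones,Shv}.

Our results are asymptotic and assume exact arithmetic. The constants depend on $d$ and $k$, and we make no claim on the practical performance of the method. We do not treat essential boundary conditions, and on domains with corners we do not remove the penalty on the grazing neurons.

The paper has four further sections. Section~\ref{sec:prelim} contains the model problem, our assumption on the neurons and an abstract condition number bound. In Section~\ref{sec:transfer}, we derive the central estimates, which allow us to pass between neurons and densities on the set of hyperplanes. The preconditioner is constructed and analyzed in Section~\ref{sec:construction}, and its cost is determined in Section~\ref{sec:realization}. Three auxiliary lemmas are proved in the Appendix.

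\section{Preliminaries}
\label{sec:prelim}

\subsection{Linearized networks and model problem}
\label{sec:model}

Fix integers $d\ge2$, $k\ge1$ and $0\le m\le k$, and let $r:=k+(d+1)/2$. Let $\Omega\subset\R^d$ be a bounded Lipschitz domain. We choose a convex body $K\supset\Omega$ with $C^2$ boundary and positive principal curvatures, for instance a ball, and scale such that $K\subset[-1,1]^d$. The neurons are
\[
 \varphi_j(x):=(\omega_j\cdot x-t_j)_+^k,\qquad |\omega_j|=1,\qquad j=1,\dots,n,
\]
with hyperplanes $H_j:=\{x:\omega_j\cdot x=t_j\}$, and we write $\Phi a:=\sum_ja_j\varphi_j$. The network space is $V:=\mathcal P^k+\Phi\R^n$, where $\mathcal P^k$ denotes the polynomials of total degree at most $k$. Neurons whose hyperplanes miss $K$ are polynomials on $\Omega$, and finitely many such neurons span $\mathcal P^k$. Hence we assume that every $H_j$ meets $K$.

We write $X\lesssim Y$ if $X\le CY$ with a constant which is independent of the neurons and of the parameter $h$ introduced below, and $X\simeq Y$ if $X\lesssim Y\lesssim X$. Constants may depend on $d$, $k$, $\Omega$, $K$ and the constants in our hypotheses.

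Let $b$ be a symmetric bilinear form with $b(v,v)\simeq\norm v_{H^m(\Omega)}^2$, and let $u\in H^m(\Omega)$ be given through the functional $b(u,\cdot)$. The case $m=0$ is least squares approximation, and the case $m=1$ includes the Neumann problem for $-\Delta u+u=f$. Given a diagonal matrix $D\ge0$, the discrete solution $u_n=p+\Phi a\in V$ minimizes
\begin{equation}\label{eq:problem}
 b(u-p-\Phi a,\,u-p-\Phi a)+a^\top Da .
\end{equation}
For $D=0$, this is the Galerkin method.

The polynomial part is easily split off. Let $\Pi$ be the $L_2$-projector onto $\mathcal P^k$ on a fixed dyadic cube in $\Omega$, and let
\[
 \norm v_*:=\inf_{p\in\mathcal P^k}\norm{v-p}_{H^m(\Omega)}\simeq\norm{v-\Pi v}_{H^m(\Omega)},
 \qquad a^\top Aa:=\norm{\Phi a}_*^2 .
\]
Replacing each $\varphi_j$ by $\varphi_j-\Pi\varphi_j$ is a change of variables which costs $\mathcal O(n)$ operations and does not alter $a$. Afterwards, the matrix of \eqref{eq:problem} is spectrally equivalent to $\operatorname{diag}(I,A+D)$. It thus suffices to precondition $A+D$.

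\subsection{The distribution of the neurons}

Let $h$ be a sufficiently small power of two. Consider a hyperplane $H$ which meets $K$, and take the nearer of the two supporting hyperplanes of $K$ parallel to $H$ (either one in case of a tie). Let $z_H$ be its point of contact, $\omega_H$ its outer unit normal and $\delta_H$ its distance from $H$. The function $\ell_H(x):=\omega_H\cdot(x-z_H)+\delta_H$ vanishes on $H$. For affine functions $v$ and hyperplanes $H'$ meeting $K$, we define
\begin{gather*}
 \rho_H:=(h+\delta_H)^{1/2},\qquad \vol_H:=h^d\rho_H^{1-d},\qquad
 \norm v_H:=|v(z_H)|+\rho_H|\nabla v|,\\
 \dist_H(H'):=\min_\pm\norm{\ell_H\pm\ell_{H'}}_H,\qquad
 \lambda(H,H'):=1+\dist_H(H')/h .
\end{gather*}
For $\delta_H\simeq1$, this is the usual distance between hyperplanes. Near the boundary, it takes into account that $H\cap K$ has diameter $\lesssim\rho_H$.

As charts, we use the sets $\mathcal A_i$, $i=1,\dots,d$, of the affine functions
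\[
 \ell_{s,t}(x):=(e_i-s)\cdot x-t,\qquad s\in e_i^\perp\cong\R^{d-1},\quad t\in\R .
\]
We identify $\ell_{s,t}$ with $(s,t)$ and with its zero set. By $\ell^i_H$ we denote the element of $\mathcal A_i$ which vanishes on $H$. This notation is used only if $|e_i\cdot\omega_H|\gtrsim1$. A ball of radius $h$ in $\mathcal A_i$ with respect to $\norm\cdot_H$ has measure $\simeq\vol_H$.

\begin{lemma}\label{lem:geometry}
Let $H$ and $H'$ meet $K$, and let $\lambda=\lambda(H,H')$.
\begin{enumerate}
\item[(a)] We have $\lambda^{-1}\lesssim\rho_{H'}/\rho_H\lesssim\lambda$ and $\lambda^{-2}\norm v_H\lesssim\norm v_{H'}\lesssim\lambda\norm v_H$. In particular, $\lambda(H',H)\lesssim\lambda^2$.
\item[(b)] We have $\norm{\ell^i_{H'}-\ell^i_H}_H\simeq\dist_H(H')$.
\item[(c)] Let $0<\vartheta\le1$ and $\varsigma=\operatorname{sign}(e_i\cdot\omega_H)$. Every $\ell\in\mathcal A_i$ with $\norm{\ell-\ell_H^i-\varsigma\vartheta h}_H\le\vartheta h/2$ meets $K$.
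\item[(d)] If $x\in K$ and $|\ell_H(x)|\lesssim h(1+|x-z_H|/\rho_H)$, then $|x-z_H|\lesssim\rho_H$.
\end{enumerate}
\end{lemma}

A finite family of hyperplanes $H_\nu$ meeting $K$, with weights $w_\nu>0$, is called \emph{admissible} if
\[
 \sum_{\dist_H(H_\nu)\le h}w_\nu\lesssim\vol_H\qquad\text{for all $H$ meeting $K$.}
\]
It is called \emph{separated} if $\dist_{H_\nu}(H_{\nu'})\gtrsim h$ for $\nu\ne\nu'$. We abbreviate $\rho_\nu=\rho_{H_\nu}$ and $\vol_\nu=\vol_{H_\nu}$. By Lemma~\ref{lem:geometry}(a) and a volume comparison, only boundedly many members of a separated family lie within distance $\mathcal O(h)$ of any $H$. Such a family is therefore admissible with the weights $\vol_\nu$.

\begin{lemma}\label{lem:schur}
For an admissible family, we have $\sum_{\lambda(H,H_\nu)\le\lambda}w_\nu\lesssim\lambda^{3d+1}\vol_H$ for all $\lambda\ge1$. Moreover, with $N:=7d+2$,
\[
 \sum_{\nu,\nu'}\rho_\nu^{d-1}\lambda(H_\nu,H_{\nu'})^{-N}|x_\nu x_{\nu'}|\lesssim h^d\sum_\nu x_\nu^2/w_\nu
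 \qquad\text{for all real numbers }x_\nu .
\]
\end{lemma}

In the following assumption, $\varepsilon>0$ is a small constant which depends only on $d$, $k$ and $K$. It is fixed in Section~\ref{sec:cells}.

\begin{assumption}\label{ass}
The family $(H_j)$ is admissible with given weights $w_j$, and
\[
 \sum_{\dist_H(H_j)\le\varepsilon h}w_j\gtrsim\vol_H\qquad\text{for all $H$ meeting $K$.}
\]
\end{assumption}

The assumption implies $h^{-d}\lesssim n$. It covers the two standard choices, in both cases with $w_j=1/n$. If the parameters of the neurons are quasi-uniform on the sphere $\mathbb S^d$, as in \cite{LMX1,MXX}, it holds with $h\simeq n^{-1/d}$. If they are independent and uniformly distributed, it holds with probability at least $1-1/n$ with $h\simeq(n^{-1}\log n)^{1/d}$. Indeed, fix a small $c>0$ and take the constant in $h$ large. Then each cube of side $c\varepsilon h$ of a grid in the charts contains $\lesssim nh^d$ neurons, and $\gtrsim nh^d$ if all its hyperplanes meet $K$; in the random case, this is Chernoff's bound. It remains to apply Lemma~\ref{lem:geometry}(b) and (c).

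From now on, Assumption~\ref{ass} is in force, and we set
\begin{equation}\label{eq:D}
 |a|_w^2:=\sum_ja_j^2/w_j,\qquad D:=h^{2(r-m)}\operatorname{diag}(1/w_j),\qquad\text{so that}\quad\norm a_D=h^{r-m}|a|_w .
\end{equation}
For quasi-uniform neurons, $D$ is a multiple of the identity of size $h^{2(k-m)+1}$.

\subsection{A preconditioning framework}

Let $\mathcal T$ be the space of real trigonometric polynomials on $(-\pi,\pi)^d$ with frequencies in $[-1/h,1/h]^d$. We denote the periodic $H^q$-norm by $\norm\cdot_q$. In the Fourier basis, the Gram matrix $L$ of $\norm\cdot_m$ is diagonal, and we have the inverse inequality
\begin{equation}\label{eq:inverse}
 h^{r-m}\norm f_r\lesssim\norm f_m\qquad\forall f\in\mathcal T .
\end{equation}

\begin{theorem}\label{thm:abstract}
Assume that the linear maps $E:\mathcal T\to\R^n$ and $U:\R^n\to\mathcal T$ satisfy
\begin{align}
 |Ef|_w&\lesssim\norm f_r,& \norm{\Phi Ef-f}_*&\lesssim h^{r-m}\norm f_r,\label{eq:E}\\
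 \norm{Ua}_r&\lesssim|a|_w,& \norm{Ua-\Phi a}_*&\lesssim h^{r-m}|a|_w,& \norm{Ua}_m&\lesssim\norm a_{A+D}.\label{eq:U}
\end{align}
Then the matrix
\begin{equation}\label{eq:B}
 B:=EL^{-1}E^\top+(I-EU)D^{-1}(I-EU)^\top
\end{equation}
is symmetric and positive definite, and $a^\top B^{-1}a\simeq a^\top(A+D)a$ for all $a\in\R^n$.
\end{theorem}

\begin{proof}
The map $(f,y)\mapsto Ef+(I-EU)y$ is onto, since it sends $(Ua,a)$ to $a$. Hence $B$ is positive definite, and as in the fictitious space lemma \cite{Nep},
\[
 a^\top B^{-1}a=\min\{\norm f_m^2+\norm y_D^2:\ a=Ef+(I-EU)y\}.
\]
The choice $(f,y)=(Ua,a)$ and the last estimate in \eqref{eq:U} give $a^\top B^{-1}a\lesssim\norm a_{A+D}^2$. Conversely, \eqref{eq:E} and \eqref{eq:inverse} yield
\[
 \norm{Ef}_{A+D}\lesssim\norm f_*+h^{r-m}\norm f_r\lesssim\norm f_m .
\]
From \eqref{eq:E} and \eqref{eq:U}, we obtain $|(I-EU)y|_w\lesssim|y|_w$ and
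\[
 \norm{\Phi(I-EU)y}_*\le\norm{\Phi y-Uy}_*+\norm{Uy-\Phi EUy}_*\lesssim\norm y_D .
\]
Thus $\norm a_{A+D}\lesssim\norm f_m+\norm y_D$ for every representation of $a$.
\end{proof}

\section{Stable transfer between neurons and densities}
\label{sec:transfer}

\subsection{Almost orthogonality}

Let $M_0:=2k+1+N$ and $M:=M_0+k$, and let $\Lambda\ge2\sqrt d$ be a constant. We set
\[
 \Gamma(H,i):=\{\ell\in\mathcal A_i:\norm{\ell-\ell^i_H}_H\le\Lambda h\}.
\]
A \emph{packet of order $M'$ at $H$} is a signed measure $\mu$ on some $\Gamma(H,i)$ which annihilates all polynomials in $(s,t)$ of degree less than $M'$. Its total variation is denoted by $\norm\mu$. A \emph{cutoff at $H$} is a smooth function $\chi$ supported within distance $\mathcal O(\rho_H)$ of $z_H$ with $|\partial^\alpha\chi|\lesssim\rho_H^{-|\alpha|}$ for $|\alpha|\le M$. By $y_+^0$ we mean the Heaviside function.

\begin{lemma}\label{lem:packets}
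Let $(H_\nu,w_\nu)$ be admissible and $0\le\kappa\le k$. Let $\mu_\nu$ be packets of order $M_0$ and $\chi_\nu$ cutoffs at $H_\nu$, and let $f_\nu(x):=\chi_\nu(x)\int\ell(x)_+^\kappa\,d\mu_\nu(\ell)$. Then
\[
 \Big\|\sum_\nu f_\nu\Big\|_{L_2(\R^d)}^2\lesssim h^{2\kappa+1+d}\sum_\nu\norm{\mu_\nu}^2/w_\nu .
\]
\end{lemma}

\begin{proof}
Consider one term $f$ with data $H,\rho,\Gamma,\mu,\chi$. On $\supp\chi$, we have $|\ell-\ell_H^i|\lesssim h$ for all $\ell\in\Gamma$. If $x\in\supp\chi$ and $|\ell_H(x)|>Ch$ with $C$ large, then $\ell(x)$ does not change sign on $\Gamma$, so $\ell(x)_+^\kappa$ is a polynomial in $\ell$ and $f(x)=0$. Hence $f$ is supported in the plate $P:=\{x\in\supp\chi:|\ell_H(x)|\le Ch\}$, which has measure $\lesssim h\rho^{d-1}$, and $|f|\lesssim h^\kappa\norm\mu$.

Let $f'$ be a second term, with $\rho\le\rho'$, and let $\lambda=\lambda(H,H')$. By Lemma~\ref{lem:schur}, it suffices to show
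\begin{equation}\label{eq:decay}
 |(f,f')_{L_2}|\lesssim h^{2\kappa+1}\rho^{d-1}\lambda^{-N}\norm\mu\,\norm{\mu'} .
\end{equation}
This is clear if $\lambda$ is bounded or if the plates are disjoint. So let $\lambda$ be large and $x_0\in P\cap P'$. Since $\ell_H$ and $\ell_{H'}$ are $\mathcal O(h)$ at $x_0$, we have $\min_\pm|\omega_H\pm\omega_{H'}|\simeq\lambda h/\rho$. The directions of the elements of $\Gamma$ and $\Gamma'$ vary by $\mathcal O(h/\rho)$ only. Therefore, for all $\ell\in\Gamma$ and $\ell'\in\Gamma'$, the sine of the angle between $\nabla\ell$ and $\nabla\ell'$ is $\simeq\lambda h/\rho$.

This has two consequences. First, there is a vector $e$ with $\partial_e\ell=1$, $\partial_e\ell'=0$ and $|e|\lesssim\rho/(\lambda h)$. Second, since $\ell(x_0)$ and $\ell'(x_0)$ are $\mathcal O(h)$, we have $|\ell'|\lesssim\lambda h$ on $\{\ell=0\}\cap\supp\chi$.

Fix $\ell'\in\Gamma'$. By transversality, $F(\ell):=\int\chi\chi'\,\ell_+^\kappa(\ell')_+^\kappa\,dx$ is smooth on $\Gamma$. Let $v$ be a difference of two elements of $\Gamma$, so that $|v|\lesssim h$ on $\supp\chi$ and $|\nabla v|\lesssim h/\rho$. We differentiate $M_0$ times in the direction $v$ and integrate by parts along $e$, which does not affect $\ell'$. This gives
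\[
 \partial_v^{M_0}F(\ell)=\pm\frac{\kappa!}{|\nabla\ell|}\int_{\{\ell=0\}}\partial_e^{M_0-\kappa-1}\big(\chi\chi'v^{M_0}\big)\,(\ell')_+^\kappa\,dS .
\]
Each derivative $\partial_e$ contributes a factor $\lesssim(\lambda h)^{-1}$. Thus
\[
 |\partial_v^{M_0}F|\lesssim h^{M_0}(\lambda h)^{\kappa+1-M_0}(\lambda h)^\kappa\rho^{d-1}\le h^{2\kappa+1}\rho^{d-1}\lambda^{-N}.
\]
As $\mu$ annihilates the Taylor polynomial of $F$ at $\ell_H^i$, the same bound, multiplied by $\norm\mu$, holds for $\int F\,d\mu$. Integrating with respect to $\mu'$ proves \eqref{eq:decay}.
\end{proof}

\begin{corollary}\label{cor:packets}
If $(H_\nu,w_\nu)$ is admissible and the $\mu_\nu$ are packets of order $M$ at $H_\nu$, then
\[
 \Big\|\sum_\nu\int\ell_+^k\,d\mu_\nu(\ell)\Big\|_{H^m(\Omega)}^2\lesssim h^{2(r-m)}\sum_\nu\norm{\mu_\nu}^2/w_\nu .
\]
\end{corollary}

\begin{proof}
For $|\alpha|\le m$, the derivative $\partial^\alpha\ell_+^k$ is a constant multiple of $(\nabla\ell)^\alpha\ell_+^\kappa$ with $\kappa=k-|\alpha|$. The measure $(\nabla\ell)^\alpha\mu_\nu$ is a packet of order $M_0$. If the $\nu$-th term is nonzero at $x\in K$, then some $\ell\in\Gamma(H_\nu,i)$ vanishes at $x$. By Lemma~\ref{lem:geometry}(d), $x$ then lies within distance $\mathcal O(\rho_\nu)$ of $z_{H_\nu}$. Hence we can insert cutoffs without changing the terms on $K$. Lemma~\ref{lem:packets} and $2\kappa+1+d\ge2(r-m)$ give the claim.
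\end{proof}

\subsection{Cells and moment matching}
\label{sec:cells}

In each chart, we consider the boxes $Z_i^0:=[-1,1]^{d-1}\times[-d,d]$ and $Z_i:=2Z_i^0$ and subdivide them into cubes of side $h$. Let $Z^0$ and $Z$ be the disjoint unions of these boxes over $i$. Every hyperplane which meets $K$ is represented in $Z^0$. A density $g\in L_2(Z)$ defines the function
\[
 Rg(x):=\sum_{i=1}^d\int_{Z_i}g(s,t)\,\ell_{s,t}(x)_+^k\,ds\,dt .
\]

We call a cube $Q\subset Z^0$ \emph{active} if it contains a hyperplane $H_Q$ meeting $K$. The other cubes of $Z^0$ contribute only polynomials to $Rg|_\Omega$. The active cubes are grouped into \emph{cells} as follows. Pick an unassigned active cube $Q$ and let $H_\nu:=H_Q$. Assign to the cell $\nu$ all unassigned active cubes $Q'$ of the same chart with $\dist_{H_\nu}(H_{Q'})\le h$, and repeat. In each chart, the $H_\nu$ are separated by Lemma~\ref{lem:geometry}(a). Hence $(H_\nu,\vol_\nu)$ is admissible.

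Let $\Gamma_\nu:=\Gamma(H_\nu,i)$, where $i$ is the chart of the cell. Let $Y_\nu^0$ be the ball of Lemma~\ref{lem:geometry}(c) for $H=H_\nu$ and $\vartheta=1$, and let $Y_\nu$ be the union of the cubes which meet $Y_\nu^0$. We fix $\Lambda$ so large that $\Gamma_\nu$ contains $Y_\nu$ and the cell. For small $h$, we have $\Gamma_\nu\subset Z_i$. By separation, each neuron lies in boundedly many $\Gamma_\nu$, and each cube in boundedly many $Y_\nu$.

On $\Gamma_\nu$, we use two positive measures: the Lebesgue measure on $Y_\nu$, and the discrete measure with mass $w_j$ at each $\ell^i_{H_j}\in\Gamma_\nu$. Let $\varpi$ be either of them. Its total mass is $\lesssim\vol_\nu$ by Lemma~\ref{lem:schur}. We claim that
\begin{equation}\label{eq:norming}
 \sup_{\Gamma_\nu}|p|^2\lesssim\vol_\nu^{-1}\int p^2\,d\varpi\qquad\text{for all polynomials $p$ of degree less than $M$.}
\end{equation}
In the coordinates $(v(z_{H_\nu}),\rho_\nu\nabla v)/h$ with $v=\ell-\ell^i_{H_\nu}$, the sets $\Gamma_\nu$ and $Y_\nu^0$ are fixed balls, up to a reflection. This proves the claim for the Lebesgue measure. For the discrete measure, fix a finite unisolvent set in $Y_\nu^0$ in these coordinates. Its points are hyperplanes meeting $K$. By Assumption~\ref{ass} and Lemma~\ref{lem:geometry}, neurons of total weight $\gtrsim\vol_\nu$ lie within distance $C\varepsilon$ of each of them. Hence
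\[
 \sup_{\Gamma_\nu}|p|\le C'\Big(\vol_\nu^{-1}\int p^2\,d\varpi\Big)^{1/2}+C''\varepsilon\sup_{\Gamma_\nu}|p|,
\]
where $C''$ depends only on $d$, $k$ and $K$. We fix $\varepsilon$ such that $C\varepsilon\le1/2$ and $C''\varepsilon\le1/2$, and \eqref{eq:norming} follows.

Given a signed measure $\mu$ on $\Gamma_\nu$, there is thus a unique polynomial $p$ of degree less than $M$ such that $\mu-p\varpi$ is a packet of order $M$. From $\int p^2\,d\varpi=\int p\,d\mu$ and \eqref{eq:norming}, we obtain
\begin{equation}\label{eq:match}
 \int p^2\,d\varpi\lesssim\norm\mu^2/\vol_\nu,\qquad\norm{\mu-p\varpi}\lesssim\norm\mu .
\end{equation}

\begin{theorem}\label{thm:transfer}
There are linear maps $S:L_2(Z^0)\to\R^n$ and $W:\R^n\to L_2(Z)$ with
\begin{align*}
 |Sg|_w&\lesssim\norm g_{L_2},&\norm{\Phi Sg-Rg}_*&\lesssim h^{r-m}\norm g_{L_2},\\
 \norm{Wa}_{L_2}&\lesssim|a|_w,&\norm{RWa-\Phi a}_*&\lesssim h^{r-m}|a|_w .
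\end{align*}
\end{theorem}

\begin{proof}
Since $(-y)_+^k=(-1)^k(y^k-y_+^k)$, we have $(\ell^i_{H_j})_+^k=\gamma_{ij}\varphi_j$ modulo $\mathcal P^k$ with $|\gamma_{ij}|\simeq1$.

For $S$, let $\mu_\nu$ be the restriction of $g\,ds\,dt$ to the cell $\nu$. Then $\norm{\mu_\nu}^2/\vol_\nu$ is bounded by a constant times the integral of $g^2$ over the cell. Match $\mu_\nu$ with the discrete measure, obtaining a polynomial $p_\nu$, and set
\[
 (Sg)_j:=\sum_{\nu:\,\ell^i_{H_j}\in\Gamma_\nu}\gamma_{ij}\,w_j\,p_\nu(\ell^i_{H_j}).
\]
The first estimate follows from \eqref{eq:match} and the bounded overlap. Modulo $\mathcal P^k$, the difference $Rg-\Phi Sg$ is generated on $\Omega$ by the packets $\mu_\nu-p_\nu\varpi$. Corollary~\ref{cor:packets} with the weights $\vol_\nu$ gives the second estimate.

For $W$, assign each neuron to one cell which contains its hyperplane. Let $\mu_\nu$ have the mass $a_j/\gamma_{ij}$ at $\ell^i_{H_j}$ for each neuron assigned to $\nu$. By the Cauchy--Schwarz inequality, $\sum_\nu\norm{\mu_\nu}^2/\vol_\nu\lesssim|a|_w^2$. Match $\mu_\nu$ with the Lebesgue measure on $Y_\nu$ and set $Wa:=\sum_\nu p_\nu1_{Y_\nu}$. The two estimates follow as before.
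\end{proof}

\section{Construction of an optimal preconditioner}
\label{sec:construction}

\subsection{Passing between densities and functions}

We use the Fourier transform $\hat F(\xi)=\int F(x)e^{-\ii\xi\cdot x}dx$. For a density, $\hat g(s,\tau)$ is the transform with respect to $t$. In the chart $i$, we substitute $\xi=\tau(e_i-s)$, for which $d\xi=|\tau|^{d-1}ds\,d\tau$ and $|\xi|\simeq|\tau|$.

Let $\sigma(y)$ be the product of $y_+^k$ and a fixed, compactly supported $C^{k+1}$ spline which equals one on $[-4d,4d]$. Then $|\hat\sigma(\tau)|\lesssim(1+|\tau|)^{-k-1}$. For $g\in L_2(Z)$ and compactly supported $F\in H^r(\R^d)$, we define
\begin{align}
 R_hg(x)&:=\frac1{2\pi}\sum_{i=1}^d\int_{|\tau|\le1/h}\int_{[-2,2]^{d-1}}\hat\sigma(\tau)\,\hat g(s,\tau)\,e^{\ii\tau(e_i-s)\cdot x}\,ds\,d\tau,\label{eq:Rh}\\
 GF(s,t)&:=\frac1{k!\,(2\pi)^d}\int_{|\tau|\le1/h}(\ii\tau)^{k+1}|\tau|^{d-1}\hat F(\tau(e_i-s))\,e^{\ii\tau t}\,d\tau,\qquad(s,t)\in Z_i^0 .\label{eq:G}
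\end{align}
These are a band-limited backprojection and a filtered Radon transform.

\begin{lemma}\label{lem:radon}
We have
\begin{align*}
 \norm{R_hg}_{H^r(\Omega)}&\lesssim\norm g_{L_2},&\norm{Rg-R_hg}_{H^m(\Omega)}&\lesssim h^{r-m}\norm g_{L_2},\\
 \norm{GF}_{L_2}&\lesssim\norm F_{H^r(\R^d)},&\norm{RGF-F}_*&\lesssim h^{r-m}\norm F_{H^r(\R^d)} .
\end{align*}
\end{lemma}

\begin{proof}
For $x\in\Omega$ and $(s,t)\in Z_i$, we have $|\ell_{s,t}(x)|\le4d$. So $Rg$ is given on $\Omega$ by \eqref{eq:Rh} without the restriction on $\tau$. The part with $|\tau|\le1$ is smooth, and each of its derivatives is $\lesssim\norm g_{L_2}$. In the chart $i$, the part with $|\tau|>1$ has the Fourier transform $(2\pi)^{d-1}\hat\sigma\hat g|\tau|^{1-d}$. Its squared $H^r(\R^d)$-norm is therefore
\[
 \lesssim\iint|\tau|^{2r-2k-2+1-d}\,|\hat g|^2\,ds\,d\tau\simeq\norm g_{L_2}^2 .
\]
Both estimates for $R_h$ follow, since the omitted frequencies satisfy $|\xi|\ge1/h$.

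By Plancherel's theorem in $t$, we have $\norm{GF}_{L_2}^2\lesssim\int|\xi|^{2k+1+d}|\hat F|^2d\xi$. Let $F_h$ be the part of $F$ with frequencies in $[-1/h,1/h]^d$. Splitting this cube according to the largest component of $\xi$ gives
\[
 F_h(x)=\sum_i\int_{[-1,1]^{d-1}}f_{i,s}((e_i-s)\cdot x)\,ds,\qquad
 f_{i,s}(y):=\frac1{(2\pi)^d}\int_{|\tau|\le1/h}|\tau|^{d-1}\hat F(\tau(e_i-s))e^{\ii\tau y}d\tau .
\]
As $GF(s,t)=f_{i,s}^{(k+1)}(t)/k!$, Taylor's formula at $y=-d$ shows that $RGF=F_h$ on $K$ modulo $\mathcal P^k$. Finally, $\norm{F-F_h}_{H^m}\lesssim h^{r-m}\norm F_{H^r}$.
\end{proof}

\subsection{A discrete extension operator}

Consider the tensor product B-splines of degree $M+1$ on the uniform grids of size $2^{-l}$, where $2^{-l_0}\ge2^{-l}\ge h$ and $l_0$ is large but fixed. Let $\Theta_l$ be the sum of those B-splines of level $l$ whose support meets the $2^{-l}$-neighborhood of $\Omega$. We multiply each B-spline of level $l$ by $\Theta_l-\Theta_{l+1}$, or by $\Theta_l$ on the finest level, and denote the nonzero products by $\theta$.

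These functions sum to $\Theta_{l_0}$, which equals one on $\Omega$ and is supported in $[-2,2]^d$. On the support of a function $\theta$ of level $l$, we have $2^{-l}\simeq\max\{h,\dist(x,\Omega)\}$, so the supports have bounded overlap. Since $\Omega$ is Lipschitz, there is a dyadic cube $Q_\theta\subset\Omega$ of side $\simeq2^{-l}$ within distance $\mathcal O(2^{-l})$ of $\supp\theta$. Let $\Pi_\theta$ be the $L_2(Q_\theta)$-projector onto the polynomials of degree less than $M$, and set
\[
 Jf:=\sum_\theta\theta\,\Pi_\theta f .
\]

\begin{lemma}\label{lem:extension}
For $m\le q\le M$, we have $\norm{Jf}_{H^q(\R^d)}\lesssim\norm f_{H^q(\Omega)}$ and $\norm{f-Jf}_{H^m(\Omega)}\lesssim h^{q-m}\norm f_{H^q(\Omega)}$.
\end{lemma}

\subsection{The preconditioner}

Let $\zeta$ be a fixed $C^M$ tensor product spline with dyadic knots which equals one on $[-1,1]^d$ and is supported in $[-2,2]^d$. Let $T$ be the $L_2$-orthogonal projector onto $\mathcal T$. We define
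\begin{equation}\label{eq:EU}
 Ef:=SG(\zeta f),\qquad Ua:=TJ(I-\Pi)R_hWa .
\end{equation}

\begin{theorem}\label{thm:main}
Let $\Omega$ be a bounded Lipschitz domain and let Assumption~\ref{ass} hold. With $D$ from \eqref{eq:D} and $B$ from \eqref{eq:B} and \eqref{eq:EU}, the condition number of $B(A+D)$ is bounded independently of $n$ and $h$. Moreover, the solution of \eqref{eq:problem} satisfies
\begin{equation}\label{eq:error}
 \norm{u-u_n}_{H^m(\Omega)}\lesssim h^{q-m}\norm u_{H^q(\Omega)},\qquad m\le q\le r .
\end{equation}
This error estimate remains valid if $D$ is replaced by any diagonal matrix $0\le D'\le D$.
\end{theorem}

\begin{proof}
We verify the hypotheses of Theorem~\ref{thm:abstract}. The estimates \eqref{eq:E} follow from Theorem~\ref{thm:transfer} and Lemma~\ref{lem:radon}, since $\norm{\zeta f}_{H^r(\R^d)}\lesssim\norm f_r$ and $\zeta f=f$ on $\Omega$.

For $v:=(I-\Pi)R_hWa$, the same two results give
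\[
 \norm v_{H^r(\Omega)}\lesssim|a|_w,\qquad\norm{v-\Phi a}_*\lesssim h^{r-m}|a|_w .
\]
By Lemma~\ref{lem:extension}, we have $\norm{Ua}_r\le\norm{Jv}_r\lesssim|a|_w$ and
\[
 \norm{Ua-v}_{H^m(\Omega)}\lesssim\norm{(T-I)Jv}_m+\norm{Jv-v}_{H^m(\Omega)}\lesssim h^{r-m}|a|_w .
\]
This proves the first two estimates in \eqref{eq:U}. For the third one, we use Lemma~\ref{lem:extension} with $q=m$ and $\Pi v=0$ to obtain
\[
 \norm{Ua}_m\lesssim\norm v_{H^m(\Omega)}\lesssim\norm v_*\lesssim\norm{\Phi a}_*+h^{r-m}|a|_w .
\]

To prove \eqref{eq:error}, extend $u$ boundedly to a periodic function $\tilde u\in H^q$ and let $f:=T\tilde u$. Then $\norm{\tilde u-f}_m\lesssim h^{q-m}\norm{\tilde u}_q$ and $\norm f_r\lesssim h^{q-r}\norm{\tilde u}_q$. By \eqref{eq:E}, the vector $a=Ef$ satisfies $\norm{u-\Phi a}_*+\norm a_D\lesssim h^{q-m}\norm u_{H^q(\Omega)}$. The claim follows since $u_n$ is a minimizer.
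\end{proof}

For quasi-uniform neurons, \eqref{eq:error} is the optimal order established in \cite{LMX1}.

\subsection{Removing the penalty}

Let $\mathcal J$ be the set of all $j$ such that $H_j$ meets $\Omega$. We fix $0<c_0\le1$ and call $j$ \emph{interior} if $\Omega$ contains a cylinder with axis direction $\omega_j$, center $y_j\in H_j$, radius $c_0\rho_j$ and half-height $c_0h$. Let $\mathcal I\subset\mathcal J$ be the set of interior indices. The matrix $D^\partial$ is obtained from $D$ by setting the entries with $j\in\mathcal I$ to zero.

\begin{theorem}\label{thm:penalty}
Assume in addition that the family $(H_j)_{j\in\mathcal J}$ is separated and that $w_j\simeq\vol_j$ for $j\in\mathcal J$. Then the condition number of $B(A+D^\partial)$ is bounded independently of $n$ and $h$.
\end{theorem}

\begin{proof}
For $j\in\mathcal J$, we have $D_{jj}\simeq h^{2(k-m)+1}\rho_j^{d-1}$. Let $X_{\mathcal I}^2:=\sum_{j\in\mathcal I}\rho_j^{d-1}a_j^2$, and define $X_{\mathcal J}$ and $X_{\mathcal J\setminus\mathcal I}$ analogously. By Theorem~\ref{thm:main}, it suffices to show
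\begin{equation}\label{eq:lower}
 X_{\mathcal I}\lesssim h^{m-k-1/2}\norm{\Phi a}_*+X_{\mathcal J\setminus\mathcal I}.
\end{equation}

Choose $\eta\in C_c^\infty(-1,1)$ with $\eta(0)=1$ whose moments of order less than $M$ vanish, and a small parameter $0<\beta\le c_0$. Let $\ell_j(x):=\omega_j\cdot x-t_j$. For $j\in\mathcal I$, let $\chi_j\ge0$ be a fixed bump function of the component of $(x-y_j)/(c_0\rho_j)$ orthogonal to $\omega_j$, supported in the open unit ball. We set
\[
 \psi_j:=\chi_j\,\eta\Big(\frac{\ell_j}{\beta h}\Big)\in C_c^\infty(\Omega),\qquad
 \Psi:=\frac{(-1)^{k+1}}{k!}\sum_{j\in\mathcal I}a_j\,\partial_{\omega_j}^{k+1}\psi_j .
\]
Integration by parts gives
\[
 \int\Psi\,\Phi a\,dx=\sum_{j\in\mathcal I}\sum_{j'\in\mathcal J}a_jC_{jj'}a_{j'},\qquad
 C_{jj'}:=(\omega_j\cdot\omega_{j'})^{k+1}\int_{H_{j'}}\psi_j\,dS,
\]
and $C_{jj}\simeq\rho_j^{d-1}$.

Let $j'\ne j$, suppose that $H_{j'}$ meets $\supp\psi_j$, and let $\alpha$ be the sine of the angle between $\omega_j$ and $\omega_{j'}$. By Lemma~\ref{lem:geometry}(d), we have $\dist_{H_j}(H_{j'})\le\beta h+C\rho_j\alpha$. For small $\beta$, separation thus implies $\rho_j\alpha\gtrsim h\lambda(H_j,H_{j'})$. On $H_{j'}$, choose orthonormal coordinates $(y_1,y')$ such that $\ell_j=\alpha y_1$. The relevant values of $y'$ lie in a ball of radius $\rho_j$. Expanding $\chi_j$ with respect to $y_1$ and using the vanishing moments of $\eta$, we obtain
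\[
 |C_{jj'}|\lesssim\rho_j^{d-1}\Big(\frac{\beta h}{\alpha\rho_j}\Big)^{M+1}\lesssim\beta\rho_j^{d-1}\lambda(H_j,H_{j'})^{-N},
\]
with constants independent of $\beta$. Lemma~\ref{lem:schur} yields
\begin{equation}\label{eq:test}
 \int\Psi\,\Phi a\,dx\ge cX_{\mathcal I}^2-C\beta X_{\mathcal J}^2 .
\end{equation}
We now fix $\beta$ such that $C\beta\le c/2$.

It remains to bound the left-hand side of \eqref{eq:test}. The function $\Psi$ is orthogonal to $\mathcal P^k$. Moving $m$ derivatives onto $\Phi a-p$ with $p\in\mathcal P^k$, we are left with finitely many sums $\sum_ja_j'\,\partial_{\omega_j}^{k+1-m}\psi_j$, where $|a_j'|\le|a_j|$. Here
\[
 \partial_{\omega_j}^{k+1-m}\psi_j=(\beta h)^{m-k-1}\chi_j\,\eta^{(k+1-m)}\Big(\frac{\ell_j}{\beta h}\Big).
\]
The last factor equals $\int\ell_+^0\,d\mu_j(\ell)$ for a packet $\mu_j$ of order $M$ with $\norm{\mu_j}\lesssim1$. This packet is carried by hyperplanes parallel to $H_j$, and its density is the derivative of the profile. We may truncate $\chi_j$ in the direction $\omega_j$ at the scale $\rho_j$, which makes it a cutoff at $H_j$. By Lemma~\ref{lem:packets} with $\kappa=0$, each of the sums has $L_2$-norm $\lesssim h^{m-k-1/2}X_{\mathcal I}$. Hence
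\[
 \int\Psi\,\Phi a\,dx\lesssim h^{m-k-1/2}X_{\mathcal I}\norm{\Phi a}_*,
\]
which together with \eqref{eq:test} proves \eqref{eq:lower}.
\end{proof}

Theorem~\ref{thm:penalty} applies on any Lipschitz domain if $K$ is a ball containing $\overline\Omega$ in its interior and the parameters are quasi-uniform and separated also from their antipodes. In that case, no penalty is needed for the neurons whose hyperplanes meet a prescribed compact subset of $\Omega$. If $\Omega$ is the interior of $K$, all neurons can be made interior.

\begin{corollary}\label{cor:convex}
Let $\Omega$ be convex with $C^2$ boundary and positive principal curvatures, let $K=\overline\Omega$, and let $\varepsilon'>0$ be a sufficiently small constant. Let $(H_j)$ be a maximal family with $\delta_{H_j}\ge\varepsilon'h$ and $\dist_{H_j}(H_{j'})\ge\varepsilon'h$ for all $j\ne j'$, and let $w_j=\vol_j$. Then $n\simeq h^{-d}$, the Galerkin solution without penalty satisfies \eqref{eq:error}, and the condition number of $BA$ is bounded independently of $n$.
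\end{corollary}

\begin{proof}
The family is separated and hence admissible. Every $H$ meeting $K$ lies within distance $\varepsilon'h$ of a parallel hyperplane $H'$ with $\delta_{H'}\ge\varepsilon'h$. By maximality and Lemma~\ref{lem:geometry}(a), some $H_j$ satisfies $\dist_H(H_j)\lesssim\varepsilon'h$. So Assumption~\ref{ass} holds for small $\varepsilon'$. As $\dist_H$ is dominated by the Euclidean distance of the parameters, we also have $n\lesssim h^{-d}$.

There is $r_0>0$ such that $K$ contains the balls of radius $r_0$ which touch $\partial K$ from inside. If $\delta:=\delta_{H_j}\le r_0$, the ball touching at $z_{H_j}$ contains a cylinder centered on $H_j$ with half-height $\delta/2$ and radius $\simeq\sqrt\delta\simeq\rho_j$. If $\delta>r_0$, then $H_j$ crosses the segment between the centers of this ball and of the ball touching on the opposite side. By convexity, $H_j$ then contains the center of a ball of radius $r_0$ in $K$. Thus all indices are interior for a suitable $c_0$, and $D^\partial=0$.
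\end{proof}

\section{Computational realization}
\label{sec:realization}

We count operations on real numbers. Elementary functions have unit cost, and so have the geometric queries used above, that is, finding $z_H$, $\delta_H$, $H_Q$, $Q_\theta$ and the B-splines in $\Theta_l$. Let $\mathfrak l:=\log(1/h)$.

\subsection{The local operators}

We first sort the neurons into the cubes of $Z$. Forming the cell $\nu$ and listing the neurons in $\Gamma_\nu$ requires a scan of $\mathcal O(\vol_\nu/h^d)$ cubes. We have $\sum_\nu\vol_\nu\lesssim1$, since the sets $Y_\nu$ have bounded overlap. In each cell, moment matching is a linear system of bounded size. Hence $S$ and $W$ are set up and applied in $\mathcal O(n+h^{-d})$ operations. Here $S$ takes as input the moments of $g$ on the cubes, and $Wa$ is a polynomial on each cube.

The operator $J(I-\Pi)$ needs only the moments of its argument on the dyadic cubes of one size $\simeq h$. The moments on larger cubes are obtained by summation over the levels. Its output is a piecewise polynomial on the grid of size $h$, and its cost is $\mathcal O(h^{-d})$.

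\subsection{The Fourier integrals}

It is not necessary to apply $E$ and $U$ exactly. Suppose that the linear maps $\tilde E$ and $\tilde U$ satisfy
\begin{equation}\label{eq:perturb}
 |(E-\tilde E)f|_w\le h^r\norm f_0,\qquad\norm{(U-\tilde U)a}_r\le h^r|a|_w .
\end{equation}
Since $\sum_jw_j\lesssim1$, we have $\norm{\Phi a}_*\lesssim\sum_j|a_j|\lesssim|a|_w$. Therefore $\tilde E$ and $\tilde U$ again satisfy \eqref{eq:E} and \eqref{eq:U}.

The map $E$ is computed through the values of $\zeta f$, the values of its Fourier transform at the points $\tau(e_i-s)$, the values of \eqref{eq:G}, and their moments. The map $U$ is computed through the values of $\hat g$ for $g=Wa$, the values of \eqref{eq:Rh}, their moments, and the Fourier coefficients of the output of $J$.

We subdivide each domain of integration into boxes of side $\simeq h$ in the variables $x$, $s$, $t$ and of side one in $\tau$. After rescaling a box to unit size, the integrand is an entire function. On any fixed complex neighborhood of the box, it is bounded by a fixed power of $1/h$ times the norm of the input. Indeed, it is built from polynomials of bounded degree and exponentials whose phases vary by $\mathcal O(1)$ on the box. Gauss quadrature with $\mathcal O(\mathfrak l)$ nodes per variable and box thus has an error below any prescribed power of $h$.

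After quadrature, each of the Fourier integrals is a nonuniform discrete Fourier transform. It is either $d$-dimensional with $\mathcal O(h^{-d}\mathfrak l^d)$ points, or it consists of one univariate transform with $\mathcal O(h^{-1}\mathfrak l)$ points for each node $s$. We use the following result on the nonuniform FFT \cite{DR,LG}. Let $P$ points $x_\mu$ and $\xi_\nu$ in $\R^{d'}$ be given with $|x_\mu|\lesssim1$ and $|\xi_\nu|\lesssim1/h$, and let $C$ be fixed. Then all sums $\sum_\nu c_\nu e^{\ii\xi_\nu\cdot x_\mu}$, or the transposed sums, can be computed by a linear algorithm with error at most $h^C\sum_\nu|c_\nu|$ in $\mathcal O(P\mathfrak l^{d'}+h^{-d'}\mathfrak l)$ operations.

There are boundedly many steps, and each amplifies errors by at most a fixed power of $1/h$. Taking real parts at the end, we obtain \eqref{eq:perturb} in $\mathcal O(n+h^{-d}\mathfrak l^{2d})$ operations. The exact transposes of $\tilde E$ and $\tilde U$ are applied at the same cost by running these linear algorithms in reverse, so the preconditioner remains symmetric.

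\subsection{Computational costs}

Since $L$ and $D$ are diagonal and $h^{-d}\lesssim n$, we have proved the following result.

\begin{theorem}
Theorems~\ref{thm:main} and \ref{thm:penalty} and Corollary~\ref{cor:convex} hold with a preconditioner which is set up and applied in
\[
 \mathcal O\big(n+h^{-d}\log^{2d}(1/h)\big)\subset\mathcal O(n\log^{2d}n)
\]
operations.
\end{theorem}

The preconditioned conjugate gradient method therefore reduces the energy error in \eqref{eq:problem} by a factor $\epsilon$ in $\mathcal O(\log(1/\epsilon))$ steps, for any number of neurons. In each step, the preconditioner is asymptotically cheaper than one product with the dense Galerkin matrix.

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:geometry}]
Let $z(\omega)\in\partial K$ be the point with outer unit normal $\omega$. The curvature assumption implies that $z(\cdot)$ is Lipschitz and that $\omega\cdot(z(\omega)-x)\gtrsim|x-z(\omega)|^2$ for $x\in K$. The width $W(\omega)$ of $K$ is Lipschitz and bounded from below. We drop the index $H$. Let $\ell'=\pm\ell_{H'}$ attain the minimum in $\dist_H(H')=\norm{\ell_H-\ell'}_H$, and let $\omega'=\nabla\ell'$.

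(a) We have $|\omega-\omega'|\le\lambda h/\rho\le\lambda\sqrt h$, so $z':=z(\omega')$ satisfies $|z'-z|\lesssim\lambda\sqrt h$. Furthermore,
\[
 0\le\omega'\cdot(z'-z)\le(\omega'-\omega)\cdot(z'-z)\lesssim\lambda^2h,
\]
which gives $|\ell'(z')-\delta|\lesssim\lambda^2h$. If $z'=z_{H'}$, then $\ell'(z')=\delta_{H'}$, and we obtain
\begin{equation}\label{eq:slow}
 \rho_{H'}\lesssim\lambda\rho,\qquad\rho\lesssim\lambda\rho_{H'},\qquad|z_{H'}-z|\lesssim\lambda\rho .
\end{equation}
Otherwise, $\ell'(z')\ge W(\omega')/2$. Then $\lambda\rho\gtrsim1$, which gives the first and the third estimate in \eqref{eq:slow}. In addition,
\[
 \delta_{H'}=W(\omega')-\ell'(z')\ge W(\omega)/2-C(\lambda\sqrt h+\lambda^2h).
\]
So $\delta_{H'}\gtrsim1$ or $\lambda\sqrt h\gtrsim1$, and in both cases $\lambda\rho_{H'}\gtrsim1\gtrsim\rho$. The comparison of the norms follows from \eqref{eq:slow}.

(b) We have $\norm{\ell_H}_H\lesssim\rho$ and
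\[
 \ell^i_{H'}-\ell^i_H=\frac{\ell'-\ell_H}{e_i\cdot\omega'}+\Big(\frac1{e_i\cdot\omega'}-\frac1{e_i\cdot\omega}\Big)\ell_H .
\]
The factor in parentheses is $\lesssim\dist_H(H')/\rho$. The converse follows in the same way from $\ell_H=\pm\ell_H^i/|\nabla\ell_H^i|$.

(c) The function $\varsigma\ell$ is positive at $z$. At $z(-\omega)$, it is at most $-W(\omega)/2+C\sqrt h$, which is negative for small $h$.

(d) Since $h\le\rho^2$, we have $|x-z|^2\lesssim\delta-\ell_H(x)\lesssim\rho^2+\rho|x-z|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:schur}]
If $\lambda(H,H_\nu)\le\lambda$, then one of $\pm\ell_{H_\nu}$ lies in the $\norm\cdot_H$-ball of radius $\lambda h$ around $\ell_H$. We cover this $(d+1)$-dimensional ball by $\mathcal O(\lambda^{2d+2})$ sets of diameter $h/(C\lambda)$. By Lemma~\ref{lem:geometry}(a), any two members $\nu,\nu'$ in the same set satisfy $\dist_{H_\nu}(H_{\nu'})\le h$ if $C$ is large. So each set carries a weight $\lesssim\vol_\nu\lesssim\lambda^{d-1}\vol_H$. This proves the first claim. A dyadic summation gives
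\begin{equation}\label{eq:sum}
 \sum_\nu w_\nu\,\lambda(H,H_\nu)^{-\gamma}\lesssim\vol_H\qquad\text{for }\gamma>3d+1 .
\end{equation}
For the second claim, we use $2|x_\nu x_{\nu'}|\le x_\nu^2w_{\nu'}/w_\nu+x_{\nu'}^2w_\nu/w_{\nu'}$. The first term is summed over $\nu'$ by \eqref{eq:sum}. For the second one, Lemma~\ref{lem:geometry}(a) gives
\[
 \rho_\nu^{d-1}\lambda(H_\nu,H_{\nu'})^{-N}\lesssim\rho_{\nu'}^{d-1}\lambda(H_{\nu'},H_\nu)^{-(N-d+1)/2}.
\]
Since $(N-d+1)/2>3d+1$, we can sum over $\nu$ by \eqref{eq:sum}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:extension}]
Every $f\in H^q(\Omega)$ has an extension $F\in H^q(\R^d)$ of comparable norm \cite{Stein}. By interpolation, applied to the maps $F\mapsto J(F|_\Omega)$ and $F\mapsto(I-J)(F|_\Omega)$, it suffices to treat integers $q$.

Fix $x\in[-2,2]^d$. Take a ball centered at $x$, of radius $\varrho\simeq\max\{h,\dist(x,\Omega)\}$, which contains all $Q_\theta$ with $x\in\supp\theta$. Let $p$ be the averaged Taylor polynomial of $F$ of degree less than $q$ on this ball, with $p=0$ for $q=0$. Let $\mathcal M$ be the Hardy--Littlewood maximal operator. By the Sobolev representation formula \cite[Chapter~4]{BS}, the mean of $|F-p|$ over the ball is $\lesssim\varrho^q\mathcal M(\nabla^qF)(x)$, and for almost every $x$,
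\[
 |\partial^\alpha(F-p)(x)|\lesssim\varrho^{q-|\alpha|}\mathcal M(\nabla^qF)(x),\qquad|\alpha|\le q .
\]
By the equivalence of norms on polynomials, $|\partial^\alpha(\theta\,\Pi_\theta(F-p))(x)|$ satisfies the same bound. Since $\Pi_\theta p=p$, we have
\[
 Jf=\Theta_{l_0}p+\sum_\theta\theta\,\Pi_\theta(F-p).
\]
It follows that $|\partial^\alpha Jf(x)|\lesssim\sum_{j\le q}\mathcal M(\nabla^jF)(x)$ for $|\alpha|\le q$. For $x\in\Omega$, we have $\Theta_{l_0}=1$ and $\varrho\simeq h$, so that $|\partial^\alpha(Jf-f)(x)|\lesssim h^{q-|\alpha|}\mathcal M(\nabla^qF)(x)$. The boundedness of $\mathcal M$ in $L_2$ completes the proof.
\end{proof}

\end{document}
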